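\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\def\eps{\varepsilon}
\def\d{\,{\rm d}}
\def\div{{\rm div}}
\def\supp{{\rm supp}\,}
\def\ddt{\frac{\rm d}{{\rm d}t}}
\def\RR{\mathbb{R}}
\def\cR{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title[Identification of a reservoir from finitely many wells]{Identification of a two-phase reservoir from the production history of finitely many wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a uniqueness theorem for history matching in incompressible two-phase flow. For one fixed injection schedule, the data recorded at five generically placed wells in the plane, or seven in space, determine the relative permeabilities and the capillary pressure and, up to a change of variables, the domain, the anisotropic permeability and the porosity. We linearize at constant saturations, steer a small slug of water through the reservoir, and locate it by means of the singularity of the pressure at a well.
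\end{abstract}

\maketitle

\section{Introduction}

We study the identification of all coefficients in the model
\begin{align}
 v=-\lambda(s)K\nabla p,\qquad \div\, v&=\rho\,(\delta_{x_i}-\delta_{x_j}), \label{eq:pressure}\\
 \phi\,\partial_t s+\div\big(f(s)v-K\nabla\beta(s)\big)&=\rho\,(c\,\delta_{x_i}-\hat c\,\delta_{x_j}) \label{eq:saturation}
\end{align}
for the flow of water and oil in a bounded domain $\Omega\subset\RR^n$, $n\in\{2,3\}$, with impermeable boundary. Here $s$ is the water saturation, $p$ the global pressure, $K(x)$ the permeability tensor and $\phi(x)$ the porosity. The mobilities of the two fluids are $\lambda f$ and $\lambda(1-f)$, and the capillary pressure has the derivative $-\beta'/(\lambda f(1-f))$; see \cite{ChaventJaffre}. The flow is driven through wells $x_1,\dots,x_N\in\Omega$. We call $\cR=(\Omega,K,\phi,f,\lambda,\beta,x_1,\dots,x_N)$ a \emph{reservoir}.

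The wells are operated according to a \emph{schedule}, which is a sequence of stages. A stage is specified by its duration, an injector $x_i$, a producer $x_j\ne x_i$, a rate $\rho\ge0$, and the fraction $c\in[0,1]$ of water in the injected fluid, called the water cut. Our data consist of the \emph{record}
\begin{align*}
 \rho(t)\hat c(t)\qquad\text{and}\qquad p(x_k,t)-p(x_l,t),\quad k,l\notin\{i,j\},
\end{align*}
that is, of the produced water and the pressure differences between idle wells. A schedule on $(0,\infty)$ is \emph{rich} if every finite sequence of stages with rational durations, rates and cuts occurs in it as a block. This property does not involve the reservoir. One obtains a rich schedule by listing all these sequences, and also almost surely by drawing the stages independently from a distribution that charges every rational stage. We will prove the following result.

\begin{theorem}\label{thm:main}
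Let $\cR$ and $\tilde\cR$ be reservoirs with $N$ wells that satisfy Assumption~\ref{ass:1}. Suppose that $\lambda$ is not constant and that the wells of $\cR$ are in general position; if $N\ge 2n+1$, the latter holds for almost every $(x_1,\dots,x_N)\in\Omega^N$. Assume that, for one rich schedule, $\cR$ and $\tilde\cR$ have admissible solutions with the same record. Then
\begin{align*}
 f=\tilde f,\qquad \lambda=\tilde\lambda,\qquad \beta=\tilde\beta,
\end{align*}
and there is a diffeomorphism $\Psi:\overline\Omega\to\overline{\tilde\Omega}$ such that
\begin{align}\label{eq:gauge}
 \Psi(x_k)=\tilde x_k,\qquad \tilde K\circ\Psi=\frac{D\Psi\,K\,D\Psi^\top}{|\det D\Psi|},\qquad \tilde\phi\circ\Psi=\frac{\phi}{|\det D\Psi|}.
\end{align}
\end{theorem}

General position and admissible solutions are defined in Section~\ref{sec:prelim}. The initial saturations are unknown and may differ, and no condition is put on the position of the wells of $\tilde\cR$. A change of variables \eqref{eq:gauge} preserves all records, so the conclusion cannot be improved. For scalar permeabilities we deduce $K=\tilde K$ and $\phi=\tilde\phi$ in Corollary~\ref{cor:iso}.

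The estimation of reservoir properties from well data is known as history matching. It has a large computational literature, in which it is treated as an underdetermined problem to be complemented by priors or regularization \cite{IglesiasDawson,OliverChen,OliverReynoldsLiu}; for the estimation of the nonlinearities, see \cite{ZhangChaventJaffre}. Watson, Gavalas and Seinfeld \cite{WGS} asked to what extent variable porosity, variable permeability and relative permeabilities can be identified from production and pressure data. They analyzed a one-dimensional waterflood, where the flow data reveal only the average of the porosity. We know of no earlier uniqueness theorem for this problem in two or three dimensions.
For a single fluid, the determination of $K$ is Calder\'on's problem \cite{Calderon}. Uniqueness holds for full boundary data \cite{ALP,SylvesterUhlmann}, and the recent preprint \cite{OpenAI} treats smooth anisotropic coefficients with data on any open boundary patch. These results use infinitely many source positions. With finitely many point sources there are invisible perturbations \cite{CHS}, and the uniqueness theorems of \cite{AlbertiSantacesaria,Harrach} for finitely many measurements concern finite dimensional sets of coefficients. For semilinear equations one observation point can suffice if arbitrary boundary values may be prescribed \cite{SaloTzou}. In Theorem~\ref{thm:main}, both sources and sensors are confined to finitely many points, while the coefficients are arbitrary smooth functions.

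Several of our tools have a history. Linearization of nonlinear inverse problems is due to Isakov \cite{Isakov}, and singular solutions were developed in \cite{Alessandrini}. In \cite{EPS} the two were combined to identify a state dependent and a space dependent coefficient together; as there, we linearize by passing to the limit in difference quotients. The quantities $h_{qr}$ below are power densities, which in \cite{ABCTF} are obtained by perturbing the conductivity at a \emph{known} place. Our perturbation is carried by the unknown flow, and we recover its position with an argument modeled on Sussmann's uniqueness theorem for minimal realizations \cite{Sussmann77}. Universal inputs are likewise a notion from control theory \cite{Sussmann79}.

We proceed as follows. Section~\ref{sec:prelim} deals with the forward problem and with general position. In Section~\ref{sec:flambda} we remove the influence of the initial saturation and identify $f$ and $\lambda$. Section~\ref{sec:lin} contains the linearization. We use it to determine $\Omega$, $K$ and $\phi$ in Section~\ref{sec:Kphi}, and $\beta$ in Section~\ref{sec:beta}. The last section comments on the scope of the result.

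\section{Preliminaries}\label{sec:prelim}

All reservoirs are subject to the following hypotheses.

\begin{assumption}\label{ass:1}
The bounded domain $\Omega$ has a smooth connected boundary, and the $N\ge5$ wells are distinct. The coefficients $K$ and $\phi$ are smooth on $\overline\Omega$, where $K$ is symmetric positive definite and $\phi>0$. The functions $f,\lambda,\beta\in C^1[0,1]$ satisfy
\begin{align*}
 \lambda>0\ \text{ on }[0,1],\qquad f',\beta'>0\ \text{ on }(0,1),\qquad f(0)=\beta(0)=0,\qquad f(1)=\lambda(0)=1.
\end{align*}
\end{assumption}

The condition $\lambda(0)=1$ only fixes a constant factor that could be moved from $K$ to $\lambda$ and $\beta$. The diffusion may degenerate at $s=0$ and $s=1$.

The pressure equation is understood in the sense of duality, see \cite{Droniou,FabrieGallouet}. Let $A=\lambda(s)K$ with $s:\Omega\to[0,1]$ measurable. For $F\in L^4(\Omega)^n$, let $w_F\in H^1(\Omega)$ be the function of mean zero with $\int_\Omega A\nabla w_F\cdot\nabla\psi\d x=\int_\Omega F\cdot\nabla\psi\d x$ for all $\psi\in H^1(\Omega)$. Since $4>n$, De Giorgi's theorem gives $\|w_F\|_{C^\alpha(\overline\Omega)}\le C\|F\|_{L^4}$ with $\alpha>0$ and $C$ independent of $s$. For a signed measure $\mu$ of total mass zero, the identity $\int_\Omega F\cdot\nabla P\d x=\int w_F\d\mu$ for all $F$ therefore defines a function $P\in W^{1,4/3}(\Omega)$ of mean zero. It has the following standard properties.
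\begin{itemize}
\item[(P1)] $\|P\|_{W^{1,4/3}}\le C\|\mu\|$, and $\int_\Omega A\nabla P\cdot\nabla\psi\d x=\int\psi\d\mu$ for all $\psi\in C^1(\overline\Omega)$.
\item[(P2)] If $s_k\to s$ in $L^1(\Omega)$ and $\mu_k\to\mu$ weakly-$*$, then $P_k\rightharpoonup P$ in $W^{1,4/3}(\Omega)$.
\item[(P3)] Locally in $\Omega\setminus\supp\mu$, the $H^1$ norm and a H\"older norm of $P$ are bounded by $C\|\mu\|$, uniformly in $s$.
\end{itemize}
Indeed, (P2) holds because the functions $w_F$ converge uniformly, and (P3) follows by mollifying $\mu$ and using the interior estimate \cite[Theorem~8.24]{GT}.

A \emph{pair} is an ordered pair $q=(i,j)$ of distinct indices; $x_i$ is its injector and $x_j$ its producer. We write $q_0=(1,2)$ and $\delta_q=\delta_{x_i}-\delta_{x_j}$. Let $u_q$ be the solution for $A=K$ and $\mu=\delta_q$. Then $u_q=G(\cdot,x_i)-G(\cdot,x_j)$, where $G$ is the symmetric Neumann function of $-\div(K\nabla\,\cdot)$. It is smooth off the diagonal, and in the coordinate $z=K(x_k)^{-1/2}(x-x_k)$ its singularity is given by
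\begin{align}\label{eq:green}
 K(x_k)^{1/2}\nabla_xG(x,x_k)=-\kappa_k\frac{z}{|z|^n}+R(z),\qquad |R(z)|+|z||DR(z)|=o(|z|^{1-n}),
\end{align}
with $\kappa_k>0$; see \cite{Miranda}. For pairs $q$ and $r$ without a common index, we set
\begin{align*}
 X_q=-\phi^{-1}K\nabla u_q,\qquad h_{qr}=\phi^{-1}K\nabla u_q\cdot\nabla u_r=-X_q\cdot\nabla u_r .
\end{align*}
Note that $h_{qr}\in L^1(\Omega)$. The field $X_q$ is tangent to $\partial\Omega$, and its flow $\Phi_q^t$ preserves the measure $\phi\d x$. With $d_k=|z|^n$, formula \eqref{eq:green} yields
\begin{align}\label{eq:radial}
 C^{-1}\le X_q\cdot\nabla d_i\le C\ \text{ near }x_i,\qquad C^{-1}\le -X_q\cdot\nabla d_j\le C\ \text{ near }x_j .
\end{align}
Hence the forward trajectory of a point $y\in\Omega\setminus\{x_i\}$ exists until it arrives at $x_j$. We denote the arrival time by $T_q(y)\in[0,\infty]$, with $T_q(x_j)=0$. By \eqref{eq:radial},
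\begin{align}\label{eq:arrival}
 T_q(y)\ge C^{-1}|y-x_j|^n\ \text{ for all }y,\qquad T_q(y)\le C|y-x_j|^n\ \text{ for $y$ near }x_j .
\end{align}
The second bound and the continuity of the flow show that the sets $\{T_q<\tau\}$ are open.

We will twice use strong unique continuation \cite{Aronszajn}: a solution of $\div(K\nabla u)=0$ on a connected open set that vanishes to infinite order at one point is zero.

\begin{lemma}\label{lem:arrival}
For every pair $q$, we have $T_q<\infty$ almost everywhere.
\end{lemma}
\begin{proof}
The flow maps $E=\{T_q=\infty\}$ onto a subset of $E$ of the same measure. Thus $\phi\arctan u_q$ and $\phi\arctan(u_q\circ\Phi_q^1)$ have the same integral over $E$. As $u_q$ decreases strictly along nonconstant trajectories, $\nabla u_q=0$ a.e.\ in $E$. Then all derivatives of $\nabla u_q$ vanish a.e.\ in $E$. Since $u_q$ is not constant, $E$ is a null set.
\end{proof}

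\begin{definition}
The wells are in \emph{general position} if
\begin{itemize}
\item[(G1)] for every $y\in\Omega$, the vectors $\nabla u_q(y)$ span $\RR^n$, where $q$ ranges over the pairs whose wells differ from $y$;
\item[(G2)] the vectors $\nabla u_r(x_2)$ with $r$ disjoint from $q_0$ span $\RR^n$;
\item[(G3)] $u_{q_0}(x_3)\ne u_{q_0}(x_4)$.
\end{itemize}
\end{definition}

The next lemma rests on a dimension count of Whitney type; compare \cite{GreeneWu}.

\begin{lemma}\label{lem:generic}
If $N\ge2n+1$, then almost every $(x_1,\dots,x_N)\in\Omega^N$ is in general position.
\end{lemma}
\begin{proof}
For $(y,\xi,b)\in\Omega\times S^{n-1}\times\RR$, let $g(x)=\xi\cdot\nabla_yG(y,x)-b$. This is an unbounded solution of $\div(K\nabla g)=0$ in $\Omega\setminus\{y\}$, so its zeros have finite order. At each zero there is therefore a multi-index $\alpha$ with $\partial^\alpha g=0$ and $\nabla\partial^\alpha g\ne0$.

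If (G1) fails at a point $y$ that is not a well, then $g(x_1)=\dots=g(x_N)=0$ for some $\xi$ and $b$. For fixed $\alpha_1,\dots,\alpha_N$, the conditions
\begin{align*}
 x_k\ne y,\qquad \partial^{\alpha_k}g(x_k)=0,\qquad \nabla\partial^{\alpha_k}g(x_k)\ne0,\qquad k=1,\dots,N,
\end{align*}
define a smooth manifold of tuples $(y,\xi,b,x_1,\dots,x_N)$ of dimension $2n+nN-N<nN$. Its projection to $\Omega^N$ is a null set, and there are only countably many choices of the $\alpha_k$.

Next fix two of the wells and let $y$ be one of them. Now only the $n$ parameters $(\xi,b)$ are free, and the other wells impose $N-2>n$ equations. By the same argument and Fubini's theorem, (G2) holds for almost every placement, and so does (G1) at the wells. Finally, the level sets of $u_{q_0}$ are covered by countably many hypersurfaces, again by finite order of vanishing. This gives (G3).
\end{proof}

We now specify the solutions of \eqref{eq:pressure}--\eqref{eq:saturation}. A schedule defines piecewise constant functions $q=(i,j)$, $\rho$ and $c$ of time. We put $w^\pm=\max\{\pm w,0\}$ and $B_a(s)=\int_a^s(\beta(w)-\beta(a))\d w$.

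\begin{definition}
An \emph{admissible solution} on an open interval $I$ consists of measurable functions $s:\Omega\times I\to[0,1]$ and $\hat c:I\to[0,1]$ with $\beta(s)\in L^2_{\rm loc}(I;H^1(\Omega))$ and the following property. Let $p(t)$ be the solution for $A=\lambda(s(t))K$ and $\mu=\rho\delta_q$, and let $v=-\lambda(s)K\nabla p$. Then, for all $\psi\in C^1(\overline\Omega)$ and $a\in[0,1]$, we have in $\mathcal D'(I)$
\begin{gather}
 \ddt\int_\Omega\phi s\psi\d x=\int_\Omega\big(f(s)v-K\nabla\beta(s)\big)\cdot\nabla\psi\d x+\rho\big(c\psi(x_i)-\hat c\psi(x_j)\big),\label{eq:weak}\\
 \ddt\int_\Omega\phi(s-a)^\pm\d x\le\rho\,(c-f(a))^\pm,\label{eq:E1}\\
 \ddt\int_\Omega\phi B_a(s)\d x+\int_\Omega K\nabla\beta(s)\cdot\nabla\beta(s)\d x\le\beta(1)\,\rho\,|c-f(a)|.\label{eq:E2}
\end{gather}
\end{definition}

By (P3), the record of such a solution is well defined. We neither claim nor need that admissible solutions are unique. Weak solutions of models with measure valued wells were constructed in \cite{DroniouTalbot,FabrieGallouet}. We give a proof adapted to our definition, because we also need compactness.

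\begin{theorem}\label{thm:existence}
{\rm(a)} Consider finite schedules with the same sequence of pairs, whose rates, cuts and switching times converge. Any corresponding admissible solutions have a subsequence that converges in $L^1_{\rm loc}$ to an admissible solution for the limit schedule, and the records converge in the sense of distributions on each stage.

{\rm(b)} For every schedule and every measurable initial saturation with values in $[0,1]$, an admissible solution exists.
\end{theorem}
\begin{proof}
(a) It suffices to work on a compact time interval. By \eqref{eq:E2}, $\beta(s_k)$ is bounded in $L^2(H^1)$. By \eqref{eq:weak} and (P1), $\partial_t(\phi s_k)$ is bounded in $L^2((W^{1,4})')$. Along a subsequence, $s_k\to s$ and $\hat c_k\to\hat c$ weakly-$*$, and $\phi s_k\to\phi s$ strongly in $L^2((H^1)')$ by the Aubin--Lions lemma. Therefore
\begin{align*}
 \iint\phi\,(s_k-s)\big(\beta(s_k)-\beta(s)\big)\d x\d t\to0 .
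\end{align*}
Since $\beta$ is strictly increasing, $s_k\to s$ in measure, and we may assume that $s_k(t)\to s(t)$ in $L^1(\Omega)$ for a.e.\ $t$. For such $t$, apart from the switching times, (P2) and (P3) give $f(s_k)v_k\rightharpoonup f(s)v$ in $L^1(\Omega)$ and convergence of the pressures at the idle wells. Dominated convergence, and weak lower semicontinuity in \eqref{eq:E2}, now allow us to pass to the limit.

(b) Extend $f$, $\lambda$ and $\beta'$ continuously by constants outside $[0,1]$. Replace $\beta$ by $\beta_k(s)=\beta(s)+s/k$, and $\delta_{x_l}$ by a smooth probability density $\delta_l^k$ supported within distance $1/k$ of $x_l$. Given $\bar s\in L^2(\Omega\times(0,T))$, compute the velocity $\bar v$ from the smoothed pressure equation and solve the linear problem
\begin{align*}
 \phi\,\partial_ts+\div\big(f(\bar s)\bar v-\beta_k'(\bar s)K\nabla s\big)=\rho\big(c\,\delta_i^k-f(\bar s)\delta_j^k\big)
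\end{align*}
with no-flux condition and the given initial value. The solution is bounded in $L^2(H^1)\cap H^1((H^1)')$ independently of $\bar s$. The map $\bar s\mapsto s$ is thus compact on $L^2$, and it is continuous by dominated convergence. By Schauder's theorem it has a fixed point.

Let $\eta\in C^2(\RR)$ be convex with bounded $\eta''$ and $\eta(a)=\eta'(a)=0$, and put $Q(s)=\int_a^s\eta'f'\d w\ge0$. Testing with $\eta'(s)$ and using $f\eta''=(f\eta'-Q)'$, we find
\begin{align*}
 &\ddt\int_\Omega\phi\,\eta(s)\d x+\int_\Omega\eta''(s)\beta_k'(s)K\nabla s\cdot\nabla s\d x\\
 &\qquad=\rho\int_\Omega\big(Q(s)+(c-f(s))\eta'(s)\big)\delta_i^k\d x-\rho\int_\Omega Q(s)\delta_j^k\d x\le\rho\,Q(f^{-1}(c)),
\end{align*}
where the inequality holds because $\eta'$ and $f$ are nondecreasing. Letting $\eta\to(\cdot-a)^\pm$ gives \eqref{eq:E1}, and the cases $a=0$ and $a=1$ show that $0\le s\le1$. The choice $\eta'=\beta_k-\beta_k(a)$ gives \eqref{eq:E2} for $\beta_k$. We set $\hat c_k=\int_\Omega f(s)\delta_j^k\d x$ and let $k\to\infty$ as in (a). A diagonal argument covers infinite schedules.
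\end{proof}

For the remainder of the proof, $\cR$ and $\tilde\cR$ are as in Theorem~\ref{thm:main}, and a tilde marks the objects that belong to $\tilde\cR$.

\section{Uniqueness of $f$ and $\lambda$}\label{sec:flambda}

A stage with the pair $q_0$ and the rate $\rho=1$ will be called a \emph{flush}. A long flush erases the initial state.

\begin{lemma}\label{lem:flush}
For every reservoir, $a\in[0,1]$ and $\delta>0$, there is $T_0$ such that each admissible solution for a flush with cut $f(a)$ on an interval $(0,T)$ satisfies $\int_\Omega\phi|s(t)-a|\d x\le\delta$ for a.e.\ $t\in(T_0,T)$.
\end{lemma}
\begin{proof}
By \eqref{eq:E1}, the integral is nonincreasing in $t$. If the claim fails, there are thus solutions $s_k$ for which it exceeds $\delta$ a.e.\ on $(0,k)$. By \eqref{eq:E2}, the integral of $\|\nabla\beta(s_k)\|_{L^2}^2$ over $(0,k)$ is bounded, so it is at most $C/k$ over some subinterval of length one. We shift these subintervals to $(0,1)$ and apply Theorem~\ref{thm:existence}(a). The limit is an admissible solution that does not depend on $x$ and is not equal to $a$. Now use \eqref{eq:weak} and (P1) with a function $\psi$ such that $\int_\Omega\phi\psi\d x=0$, $\psi(x_1)=1$ and $\psi(x_2)=0$. The result is $0=f(a)-f(s)$, a contradiction.
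\end{proof}

\begin{lemma}\label{lem:match}
Let $c\in[0,1]$, and let any finite schedule be preceded by a flush of unit length with cut $c$. Then there are admissible solutions $s$ and $\tilde s$ with the same record such that $s=f^{-1}(c)$ and $\tilde s=\tilde f^{-1}(c)$ during this flush.
\end{lemma}
\begin{proof}
Restrictions and time shifts of admissible solutions are admissible. By richness, every finite rational schedule therefore has solutions for $\cR$ and $\tilde\cR$ with the same record. Theorem~\ref{thm:existence}(a) extends this to all finite schedules. We prolong the flush backwards to length $k$ and let $k\to\infty$, using Lemma~\ref{lem:flush} and Theorem~\ref{thm:existence}(a) once more.
\end{proof}

Let $V=\int_\Omega\phi\d x$ denote the pore volume.

\begin{theorem}\label{thm:flambda}
We have $V=\tilde V$, $f=\tilde f$ and $\lambda=\tilde\lambda$.
\end{theorem}
\begin{proof}
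Apply Lemma~\ref{lem:match} with $c=0$ to a flush of length $T$ with cut $c'$. By \eqref{eq:weak} with $\psi=1$, the total amounts of water $\int\phi s\d x$ and $\int\tilde\phi\tilde s\d x$ agree at almost all times. As $T\to\infty$, Lemma~\ref{lem:flush} gives $Vf^{-1}(c')=\tilde V\tilde f^{-1}(c')$. The choice $c'=1$ shows that $V=\tilde V$, and then $f=\tilde f$.

Next apply Lemma~\ref{lem:match} with $c=f(a)$. During the initial flush the pressure is $u_{q_0}/\lambda(a)$, so that
\begin{align*}
 \frac{u_{q_0}(x_3)-u_{q_0}(x_4)}{\lambda(a)}=\frac{\tilde u_{q_0}(\tilde x_3)-\tilde u_{q_0}(\tilde x_4)}{\tilde\lambda(a)}\qquad\text{for all }a\in[0,1].
\end{align*}
Taking $a=0$ shows that the numerators agree, and by (G3) they are not zero.
\end{proof}

\section{Linearization at constant saturations}\label{sec:lin}

A \emph{route} is a finite sequence of legs, which fill an interval $[0,T]$ one after the other. A \emph{leg} of length $\tau>0$ is either a pause or is labeled by a pair $q$; in the second case we write it as $(q,\tau)$. Before following a route, we inject a slug of additional water through $x_1$ on an extra leg $(q_0,m)$, which occupies $[-m,0]$. Let $L=\phi^{-1}\div(K\nabla\,\cdot)$ be the self-adjoint Neumann operator in $L^2(\Omega,\phi\d x)$.

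\begin{lemma}\label{lem:lin}
Let $a\in(0,1)$, $m>0$ and a route be given. Then there are weakly-$*$ continuous functions $\sigma:[-m,T]\to L^\infty(\Omega)$ and $\tilde\sigma:[-m,T]\to L^\infty(\tilde\Omega)$ with the following properties, of which {\rm(i)} and {\rm(ii)} hold for both reservoirs.
\begin{itemize}
\item[(i)] $0\le\sigma\le1$, $\sigma(-m)=0$, and $M(t):=\int_\Omega\phi\sigma(t)\d x\le m$.
\item[(ii)] On a leg with pair $q$, every smooth $\psi(x,t)$ that vanishes near the producer satisfies
\begin{align}\label{eq:transport}
 \ddt\int_\Omega\phi\sigma\psi\d x=\int_\Omega\phi\sigma\,(\partial_t\psi+X_q\cdot\nabla\psi)\d x+1_{\{t<0\}}\psi(x_1,t).
\end{align}
On a pause $[t,t+\tau]$ we have $\sigma(t+\tau)=e^{\tau\beta'(a)L}\sigma(t)$.
\item[(iii)] $M(t)=\tilde M(t)$ for all $t$.
\item[(iv)] If $\lambda'(a)\ne0$, then for all $t$ in a closed leg with pair $q$ and all $r$ disjoint from $q$,
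\begin{align*}
 \int_\Omega\phi\,\sigma(t)\,h_{qr}\d x=\int_{\tilde\Omega}\tilde\phi\,\tilde\sigma(t)\,\tilde h_{qr}\d x .
\end{align*}
\end{itemize}
\end{lemma}
\begin{proof}
For $0<\eps<1-a$ we turn the legs into stages. A leg $(q,\tau)$ is run at rate $1/\eps$ for the time $\eps\tau/f'(a)$, and a pause is run at rate zero for the time $\tau$. The cut is $f(a+\eps)$ on the extra leg and $f(a)$ afterwards. Since $f=\tilde f$, Lemma~\ref{lem:match} provides solutions $s$ and $\tilde s$ with the same record that start from the constant $a$. We rescale time in each stage so that it occupies the interval of its leg, and set $\sigma_\eps=(s-a)/\eps$. By \eqref{eq:E1} at the levels $a$ and $a+\eps$,
\begin{align*}
 0\le\sigma_\eps\le1,\qquad \int_\Omega\phi\sigma_\eps\d x\le m\,\frac{f(a+\eps)-f(a)}{\eps f'(a)} .
\end{align*}
Let $\sigma$ and $\tilde\sigma$ be weak-$*$ limits of $\sigma_\eps$ and $\tilde\sigma_\eps$ along a common sequence $\eps\to0$. Then the bounds in (i) hold for a.e.\ $t$, and so does (iii), by \eqref{eq:weak} with $\psi=1$.

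Consider a leg with pair $q=(i,j)$, and put
\begin{align*}
 P_\eps=\eps p,\qquad \pi_\eps=\frac{\lambda(a)P_\eps-u_q}{\eps},\qquad g_\eps=\frac{\lambda(s)-\lambda(a)}{\eps}.
\end{align*}
Then $g_\eps-\lambda'(a)\sigma_\eps\to0$ uniformly, and (P1) gives
\begin{align}\label{eq:pi}
 \int_\Omega K\nabla\pi_\eps\cdot\nabla\psi\d x=-\int_\Omega g_\eps K\nabla P_\eps\cdot\nabla\psi\d x\qquad\text{for all }\psi\in C^1(\overline\Omega).
\end{align}
By the $L^{4/3}$ gradient estimate for the Neumann problem with the smooth coefficient $K$, the functions $\pi_\eps$ are bounded in $W^{1,4/3}(\Omega)$, uniformly in $\eps$ and $t$. Consequently $v_\eps:=-\lambda(s)K\nabla P_\eps\to\phi X_q$ in $L^{4/3}(\Omega)$, uniformly in $t$.

For smooth $\psi(x)$ with $\psi(x_j)=0$, equation \eqref{eq:weak} and (P1) yield
\begin{align*}
 f'(a)\ddt\int_\Omega\phi\sigma_\eps\psi\d x=\int_\Omega\frac{f(s)-f(a)}{\eps}\,v_\eps\cdot\nabla\psi\d x-\int_\Omega K\nabla\beta(s)\cdot\nabla\psi\d x+\frac{c-f(a)}{\eps}\psi(x_i).
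\end{align*}
The function $\beta(s)-\beta(a)$ and its trace are bounded by $C\eps$. Integration by parts shows that the middle term is $O(\eps)$. In the limit we obtain \eqref{eq:transport}, which extends to time dependent $\psi$ by density. On a pause, we test with a Neumann eigenfunction $\psi$ and get in the limit $\ddt\int\phi\sigma\psi\d x=\beta'(a)\int\phi\sigma L\psi\d x$. The same formulas show that $\int\phi\sigma_\eps\psi\d x$ is uniformly Lipschitz on all of $[-m,T]$ if $\psi\in C_c^\infty(\Omega)$ vanishes near the wells. Such $\psi$ are dense in $L^1(\Omega)$. Hence $\sigma$ has a weakly-$*$ continuous representative with $\sigma(-m)=0$, and (i)--(iii) follow.

It remains to prove (iv). Equality of the records means that
\begin{align*}
 \langle\delta_r,u_q\rangle+\eps\langle\delta_r,\pi_\eps\rangle=\langle\tilde\delta_r,\tilde u_q\rangle+\eps\langle\tilde\delta_r,\tilde\pi_\eps\rangle .
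\end{align*}
Equation \eqref{eq:pi} can be rewritten as $\div(\lambda(s)K\nabla\pi_\eps)=-\div(g_\eps K\nabla u_q)$. Near the wells of $r$, the function $\pi_\eps$ belongs to $H^1$ by (P3), and $g_\eps K\nabla u_q$ is uniformly bounded. Since $W^{1,4/3}\subset L^2$, \cite[Theorem~8.24]{GT} bounds $\pi_\eps$ there in a H\"older norm, uniformly in $\eps$ and $t$. Letting $\eps\to0$, we conclude that $\langle\delta_r,u_q\rangle=\langle\tilde\delta_r,\tilde u_q\rangle$, and therefore $\langle\delta_r,\pi_\eps\rangle=\langle\tilde\delta_r,\tilde\pi_\eps\rangle$.

Let a bar denote the average over a subinterval of the leg. Along a subsequence, $\bar\pi_\eps$ converges weakly in $W^{1,4/3}(\Omega)$, and uniformly near the wells of $r$, to a function $\pi$ with
\begin{align*}
 \int_\Omega K\nabla\pi\cdot\nabla\psi\d x=-\frac{\lambda'(a)}{\lambda(a)}\int_\Omega\bar\sigma K\nabla u_q\cdot\nabla\psi\d x .
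\end{align*}
We insert for $\psi$ the Neumann solutions with mollified sources $\delta_r$. Their gradients converge to $\nabla u_r$ weakly in $L^{4/3}(\Omega)$, and uniformly near the wells of $q$. Thus
\begin{align*}
 \langle\delta_r,\pi\rangle=-\frac{\lambda'(a)}{\lambda(a)}\int_\Omega\phi\,\bar\sigma\,h_{qr}\d x .
\end{align*}
The left side is the same for both reservoirs, and $\lambda=\tilde\lambda$. As the subinterval is arbitrary and $h_{qr}\in L^1(\Omega)$, weak-$*$ continuity gives (iv).
\end{proof}

We next show that a small slug moves like a point. A route without pauses is \emph{regular from} $y\in\Omega$ if the trajectory that starts at $y$ and follows $X_q$ on each leg $(q,\tau)$ avoids the two wells of $q$ during that leg, endpoints included. It may pass through idle wells, and the empty route is always regular. The points from which a route $\omega$ is regular form an open set. The endpoint map $\Phi_\omega$ is a diffeomorphism of this set onto its image. Since $X_{(j,i)}=-X_{(i,j)}$, its inverse is again given by a regular route.

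\begin{lemma}\label{lem:slug}
Fix a reservoir and a route, and for each $m>0$ let $\sigma$ satisfy {\rm(i)} and {\rm(ii)}.
\begin{itemize}
\item[(a)] Suppose that the part of the route up to a time $t\ge0$ is regular from $x_1$ and leads to $y$. If $U$ is a neighborhood of $y$, then $M(t)=m$ and $\supp\sigma(t)\subset U$ for all small $m$.
\item[(b)] There is $\tau_0>0$, depending only on the reservoir, such that
\begin{align*}
 M(t+\tau)=\int_{\{T_q>\tau\}}\phi\,\sigma(t)\d x
\end{align*}
whenever $t\ge0$, $0<\tau\le\tau_0$, and $[t,t+\tau]$ lies in a leg with pair $q$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,m]$ and $\chi=0$ on $[2m,\infty)$. With $C$ from \eqref{eq:radial}, put $\psi(x,t')=\chi(d_1(x)-C(t'+m))$ for $t'\in[-m,0]$. This function equals one near $x_1$ and is supported in $\{d_1\le(C+2)m\}$. For small $m$ it satisfies $\partial_{t'}\psi+X_{q_0}\cdot\nabla\psi\ge0$. Continue $\psi$ to $[0,t]$ by transport along the route. For small $m$ its support stays close to the trajectory of $x_1$, so it avoids the wells of each leg and ends in $U$. Now \eqref{eq:transport} gives $\int_\Omega\phi\sigma(t)\psi(t)\d x\ge m$. Since $0\le\psi\le1$, $\sigma\ge0$ and $M(t)\le m$, both assertions follow.

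(b) Let $q=(i,j)$, and choose $\delta>0$ such that the second estimate in \eqref{eq:radial} holds on $\{0<d_j\le3\delta\}\subset\Omega\setminus\{x_i\}$. Let $0\le\theta\le1$ be smooth, with $\theta=0$ near $x_j$ and $\theta=1$ on $\{d_j\ge\delta\}$. For $0\le t'\le\tau$ define
\begin{align*}
 \psi(x,t+\tau-t')=\theta(\Phi_q^{t'}(x))\quad\text{if }T_q(x)>t',\qquad \psi(x,t+\tau-t')=0\quad\text{otherwise}.
\end{align*}
If $C\tau\le\delta$, then $\psi=1$ on $\{d_j\ge2\delta\}$, and we use this value also at $x_i$. A trajectory that enters a small sublevel set of $d_j$ stays there. Hence $\psi$ vanishes near all $(x,t')$ with $T_q(x)\le t'$. So $\psi$ is a smooth solution of the transport equation that vanishes near $x_j$, and $\int_\Omega\phi\sigma\psi\d x$ is constant by \eqref{eq:transport}. We conclude by letting $\theta$ tend to one on $\Omega\setminus\{x_j\}$.
\end{proof}

\section{Identification of $\Omega$, $K$ and $\phi$}\label{sec:Kphi}

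We call $y\in\Omega$ and $\tilde y\in\tilde\Omega$ \emph{partners} if $y=\Phi_\omega(x_1)$ and $\tilde y=\tilde\Phi_\omega(\tilde x_1)$ for a route $\omega$ that is regular from both $x_1$ and $\tilde x_1$. Our aim is to show that this relation is the graph of a diffeomorphism.

\begin{lemma}\label{lem:partners}
Let $y$ and $\tilde y$ be partners. Then
\begin{itemize}
\item[(a)] $y=x_k$ if and only if $\tilde y=\tilde x_k$;
\item[(b)] $T_q(y)=\tilde T_q(\tilde y)$ if $y$ is not the injector of $q$;
\item[(c)] $h_{qr}(y)=\tilde h_{qr}(\tilde y)$ for all disjoint pairs $q$ and $r$ if $y$ is not a well.
\end{itemize}
Moreover, a route is regular from $y$ if and only if it is regular from $\tilde y$, and in this case its endpoints are partners.
\end{lemma}
\begin{proof}
Since $\lambda$ is not constant, we can fix $a\in(0,1)$ with $\lambda'(a)\ne0$. Let $\omega$ be a route that leads to $y$ and $\tilde y$.

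We first prove (b) when neither point is the injector of $q$. Suppose that $T_q(y)<\tilde T_q(\tilde y)$; the other case is symmetric. Choose $\tau\in(0,\tau_0]$ with $T_q(y)+\tau<\tilde T_q(\tilde y)$, put $t'=(T_q(y)-\tau/2)^+$, and append the leg $(q,t'+\tau)$ to $\omega$. The new route is regular from $\tilde x_1$, so by Lemma~\ref{lem:slug}(a) the final value of $\tilde M$ is $m$ if $m$ is small. In $\cR$, the route without its last $\tau$ units of time is regular and ends in the open set $\{T_q<\tau\}$. For small $m$, this set contains the support of $\sigma$ at that moment. By Lemma~\ref{lem:slug}(b), the final value of $M$ is zero. This contradicts Lemma~\ref{lem:lin}(iii).

If $y=x_k$, choose $i\ne k$ with $\tilde y\ne\tilde x_i$. For $q=(i,k)$ we get $\tilde T_q(\tilde y)=T_q(y)=0$, so $\tilde y=\tilde x_k$. The converse is proved in the same way. This gives (a) and completes (b).

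For (c), append the leg $(q,1)$ to $\omega$ and use Lemma~\ref{lem:lin}(iv) at the initial time of this leg. We divide by $m$, let $m\to0$, and apply Lemma~\ref{lem:slug}(a). The last assertion follows from (a) and (b) by induction on the number of legs.
\end{proof}

Near a well, the singularities of the functions $h_{qr}$ turn them into coordinates. This is the reason why partners are unique.

\begin{lemma}\label{lem:graph}
Every $y\in\Omega$ has exactly one partner $\Psi(y)$. The map $\Psi$ is a diffeomorphism of $\Omega$ onto an open subset of full measure in $\tilde\Omega$. It satisfies $\Psi(x_k)=\tilde x_k$ and $D\Psi\,X_q=\tilde X_q\circ\Psi$ for all $k$ and $q$.
\end{lemma}
\begin{proof}
Being joined by a regular route is an equivalence relation on $\Omega$. By (G1), at each point $y$ there are $n$ independent fields $X_q$ that are smooth near $y$. Composing their flows and using the inverse function theorem, we see that the equivalence classes are open. As $\Omega$ is connected, any two points are joined by a regular route. By Lemma~\ref{lem:partners}, every point of $\Omega$ has a partner.

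By (G2), there are pairs $r_1,\dots,r_n$ disjoint from $q_0$ for which the vectors $\nabla u_{r_l}(x_2)$ are independent. Let $H=(h_{q_0r_1},\dots,h_{q_0r_n})$. In a punctured neighborhood of $x_2$ we use the coordinate $\zeta=z/|z|^n$, where $z=K(x_2)^{-1/2}(y-x_2)$. Since $|\zeta|=|z|^{1-n}$ and $D_\zeta z=O(|z|^n)$, formula \eqref{eq:green} implies
\begin{align}\label{eq:chart}
 H=J\zeta+o(|\zeta|),\qquad D_\zeta H=J+o(1)\qquad\text{as }|\zeta|\to\infty .
\end{align}
The rows of the matrix $J$ are $\kappa_2\phi(x_2)^{-1}K(x_2)^{1/2}\nabla u_{r_l}(x_2)$, so $J$ is invertible. With the same pairs, $\tilde H$ satisfies \eqref{eq:chart} in a coordinate $\tilde\zeta$ and with some matrix $\tilde J$.

We claim that $\tilde J$ is invertible too. Let $\xi$ be a unit vector, let $y_k$ be the point with $\zeta=k\xi$, and let $\tilde y_k$ be a partner of $y_k$. By Lemma~\ref{lem:partners}(b) and \eqref{eq:arrival}, the distances $|y_k-x_2|$ and $|\tilde y_k-\tilde x_2|$ are comparable. Hence $|\tilde\zeta_k|$ is comparable to $k$. Dividing the identity $H(y_k)=\tilde H(\tilde y_k)$ by $k$, we find that $J\xi$ lies in the range of $\tilde J$, which proves the claim.

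Two points $\zeta,\zeta'$ outside a closed ball can be joined outside this ball by a path of length at most $2|\zeta-\zeta'|$. By \eqref{eq:chart}, $H$ and $\tilde H$ are therefore injective, with invertible derivatives, in punctured neighborhoods of $x_2$ and $\tilde x_2$. For small $\tau$, these neighborhoods contain the open sets $U=\{0<T_{q_0}<\tau\}$ and $\tilde U=\{0<\tilde T_{q_0}<\tau\}$. For partners we have $y\in U$ if and only if $\tilde y\in\tilde U$. In this case each of them determines the other through $H(y)=\tilde H(\tilde y)$.

Now let $y\in\Omega$ be arbitrary, and choose a regular route $\omega$ from $y$ into $U$. By Lemma~\ref{lem:partners}, it is regular from every partner $\tilde y$, and $\tilde\Phi_\omega(\tilde y)=\tilde H^{-1}(H(\Phi_\omega(y)))$. So the partner is unique, and near $y$ we have
\begin{align*}
 \Psi=\tilde\Phi_\omega^{-1}\circ\tilde H^{-1}\circ H\circ\Phi_\omega .
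\end{align*}
Thus $\Psi$ is a local diffeomorphism. If $\Psi(y')=\Psi(y)$, then $\omega$ is regular from $y'$, and $\Phi_\omega(y')$ and $\Phi_\omega(y)$ are partners of the same point of $\tilde U$. Hence $y'=y$.

By Lemma~\ref{lem:partners}, $\Psi$ maps $x_k$ to $\tilde x_k$ and conjugates the flows of $X_q$ and $\tilde X_q$. Its image contains a neighborhood of $\tilde x_2$ and is invariant under regular routes. It therefore contains $\{\tilde T_{q_0}<\infty\}$, which has full measure by Lemma~\ref{lem:arrival}.
\end{proof}

\begin{theorem}\label{thm:Kphi}
The map $\Psi$ satisfies \eqref{eq:gauge} and extends to a diffeomorphism of $\overline\Omega$ onto $\overline{\tilde\Omega}$.
\end{theorem}
\begin{proof}
Suppose that a function $w$ is smooth away from the wells, satisfies $X_q\cdot\nabla w=0$ there, and is continuous at the producer of $q$. Then $w$ is constant. Indeed, by Lemma~\ref{lem:arrival} the trajectory of almost every point arrives at the producer, and only finitely many trajectories meet an idle well.

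We apply this remark twice. First let $w=(\tilde\phi\circ\Psi)|\det D\Psi|/\phi$. Since $\Psi$ conjugates two flows that preserve $\phi\d x$ and $\tilde\phi\d x$, we have $X_q\cdot\nabla w=0$, and $w$ is constant. As $\Psi(\Omega)$ has full measure and $V=\tilde V$, the constant is one. Next, for any pair $r$, let $w=u_r-\tilde u_r\circ\Psi$ and choose $q$ disjoint from $r$. By Lemma~\ref{lem:partners}(c), $X_q\cdot\nabla w=\tilde h_{qr}\circ\Psi-h_{qr}=0$. It follows that $\nabla u_r=D\Psi^\top(\nabla\tilde u_r)\circ\Psi$. Inserting this into $D\Psi\,X_r=\tilde X_r\circ\Psi$ and using (G1), we obtain
\begin{align*}
 D\Psi\,(K/\phi)\,D\Psi^\top=(\tilde K/\tilde\phi)\circ\Psi .
\end{align*}
This proves \eqref{eq:gauge} in $\Omega$.

In particular, $\Psi$ is isometric for the metrics $\phi K^{-1}$ and $\tilde\phi\tilde K^{-1}$, which are smooth up to the boundary. Hence $D\Psi$ and its inverse are bounded. The transformation rule for the Christoffel symbols,
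\begin{align*}
 \partial_i\partial_j\Psi^k=\Gamma_{ij}^l\,\partial_l\Psi^k-(\tilde\Gamma^k_{ll'}\circ\Psi)\,\partial_i\Psi^l\,\partial_j\Psi^{l'},
\end{align*}
shows by induction that all derivatives of $\Psi$ are bounded. So $\Psi$ extends smoothly to $\overline\Omega$ with invertible derivative, and the extension is locally injective. Its image is compact and dense in $\overline{\tilde\Omega}$, hence equal to $\overline{\tilde\Omega}$.

We still have to exclude that two parts of $\partial\Omega$ are glued together. A point $\tilde y\in\overline{\tilde\Omega}$ has finitely many preimages. Since $\Psi$ is injective in $\Omega$, their contributions to the Lebesgue density of $\Psi(\Omega)$ at $\tilde y$ add up. An interior preimage contributes $1$ and a boundary preimage $1/2$, and the sum is the density of $\tilde\Omega$. Thus a point of $\partial\tilde\Omega$ has a single preimage, which lies on $\partial\Omega$. A point of $\tilde\Omega$ has either a single preimage in $\Omega$ or exactly two on $\partial\Omega$. The set $S=\partial\Omega\cap\Psi^{-1}(\tilde\Omega)$ therefore consists precisely of those points that share their image with another point. It is open in $\partial\Omega$ by definition, and closed by compactness and local injectivity. Since $\partial\Omega$ is connected and $S\ne\partial\Omega$, the set $S$ is empty, and $\Psi$ is bijective.
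\end{proof}

\section{Identification of $\beta$}\label{sec:beta}

So far, high rates have suppressed the capillary term. To see it, we let the slug spread during a pause and then measure how much of it is produced.

\begin{theorem}\label{thm:beta}
We have $\beta=\tilde\beta$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:Kphi} and a change of variables, we may assume that the two reservoirs differ at most in $\beta$. Fix $a\in(0,1)$. By \eqref{eq:arrival}, we can choose $\tau\le\tau_0$ such that both $E=\{T_{q_0}>\tau\}$ and its complement have positive measure. Given $y\in\Omega$, take a regular route from $x_1$ to $y$, and append a pause of length one and the leg $(q_0,\tau)$. If the pause begins at time $t$, then Lemma~\ref{lem:lin}(ii) and Lemma~\ref{lem:slug} give
\begin{align*}
 \frac{M(t+1+\tau)}{m}=\frac1m\int_\Omega\phi\,\sigma(t)\,e^{\beta'(a)L}1_E\d x\to\big(e^{\beta'(a)L}1_E\big)(y)\qquad\text{as }m\to0,
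\end{align*}
because $e^{\beta'(a)L}1_E$ is continuous. By Lemma~\ref{lem:lin}(iii), $e^{\beta'(a)L}1_E=e^{\tilde\beta'(a)L}1_E$ in $\Omega$. As $1_E$ is not constant, it has a nonzero component along an eigenfunction of $L$ with a negative eigenvalue. Hence $\beta'(a)=\tilde\beta'(a)$, and the claim follows from $\beta(0)=\tilde\beta(0)=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Almost every placement of $N\ge2n+1$ wells is in general position by Lemma~\ref{lem:generic}. Theorem~\ref{thm:flambda} identifies $f$ and $\lambda$, Theorem~\ref{thm:Kphi} provides the diffeomorphism with \eqref{eq:gauge}, and Theorem~\ref{thm:beta} identifies $\beta$.
\end{proof}

For isotropic rock the change of variables disappears. The conditions on the wells in the following statement again hold for almost every placement.

\begin{corollary}\label{cor:iso}
In Theorem~\ref{thm:main}, let $K$ and $\tilde K$ be scalar, and let $x_k=\tilde x_k$ for all $k$. If $n=3$, assume that the wells do not lie on one sphere or plane. If $n=2$, assume that $\Omega=\tilde\Omega$ and that the wells do not lie on one geodesic of the hyperbolic metric of $\Omega$. Then $\cR=\tilde\cR$.
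\end{corollary}
\begin{proof}
By \eqref{eq:gauge}, $\Psi$ preserves angles and fixes the wells. For $n=3$ it is a M\"obius transformation by Liouville's theorem. Moving one fixed point to infinity turns it into a similarity. Unless $\Psi$ is the identity, its fixed points therefore lie on a sphere or plane. For $n=2$, the domain is simply connected and $\Psi$ is an isometry of its hyperbolic metric. Such an isometry is the identity if it fixes three points that are not on a geodesic.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} shows that a small number of wells is not in itself an obstruction to uniqueness in history matching. It is a statement about exact data. A rich schedule lasts forever and contains arbitrarily large rates, and we have not proved a stability estimate. Our model neglects gravity and compressibility, and the gauges are assumed to read the global pressure. We do not know whether bounded rates, or fewer than $2n+1$ wells, are sufficient.

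\end{document}
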